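\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gap}{gap}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

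\title[Real zeros of random polynomials with arbitrary weights]{The variance of the number of real zeros of random polynomials with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random polynomials, real zeros, variance, total positivity, Kac--Rice formula, Wiener chaos}
\subjclass[2020]{30C15, 60G15, 26C10}

\begin{document}
\begin{abstract}
Let $N_n$ count the real zeros of $\sum_{j=0}^n\xi_jv_jx^j$. For independent standard Gaussian $\xi_j$, we determine $\Var N_n$ up to absolute constants for every degree and every choice of real weights $v_j$. It is comparable to the sum of two explicit functionals of the normalized moment curve, a reduced length and an energy. In particular, the variance of the number of positive zeros is always at least an absolute constant times its mean. For independent centered $\xi_j$ with unit variance and uniformly integrable squares, we prove that $\Var N_n\asymp\log n$ for all doubling weights. This extends a theorem of N.~Nguyen, which requires $|v_j|\asymp(1+j)^\tau$ with $\tau>-1/2$ and bounded moments of order greater than two.
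\end{abstract}
\maketitle

\section{Introduction}
How strongly does the number of real roots of a random equation fluctuate? In the classical ensembles, the variance has the order of the mean. The usual explanation is that the line splits into nearly independent intervals, each holding a bounded but genuinely random number of zeros. This picture can fail in two ways. Zeros may be forced by parity, and they may arrive in large bursts. We show that, for independent Gaussian coefficients, these two effects account for every departure from the classical behavior.

Throughout, we consider
\[
P_n(x)=\sum_{j=0}^n\xi_jv_jx^j
\]
with independent real random variables $\xi_j$ and deterministic real weights $v_j$, which may depend on $n$. We write $N_n$ and $N_n^+$ for the numbers of real and of positive zeros, with multiplicity. Both are set to $0$ if $P_n\equiv0$.

\subsection{Background}
For $v_j\equiv1$, Kac \cite{Kac43} found $\E N_n\sim\frac2\pi\log n$ in the Gaussian case, and Maslova \cite{M74} showed that the variance is also asymptotic to a multiple of $\log n$. For weights of order $(1+j)^\tau$ with $\tau>-1/2$, Do, O.~Nguyen, and Vu \cite{DNV18} estimated the mean, and O.~Nguyen and Vu \cite{NV21} proved a central limit theorem assuming a logarithmic lower bound on the variance. Do and N.~Nguyen \cite{DN25} computed the variance when $|v_j|$ is asymptotic to a multiple of $j^\tau$. The mean for $\tau\le-1/2$ was studied by Krishnapur, Lundberg, and O.~Nguyen \cite{KLN}. Our starting point is the following recent result.

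\begin{theorem}[N.~Nguyen \cite{N26}]\label{thm:N}
Let the $\xi_j$ be centered, with unit variance and bounded $(2+\eps_0)$-moments for some $\eps_0>0$. If $|v_j|\asymp(1+j)^\tau$ with $\tau>-1/2$, then $\Var N_n\asymp\log n$.
\end{theorem}

Variance asymptotics are also known for elliptic and Weyl weights \cite{BD97,DV20,ANW26}. For arbitrary weights and Gaussian coefficients, the mean is given by the formula of Edelman and Kostlan \cite{EK95}. We know of no earlier determination of the order of the variance in this generality. Kiro and Nishry \cite{KN} treated the analogous question for zeros of complex Gaussian Taylor series in a disk. Their upper and lower bounds are each sharp, but need not match for given weights.

\subsection{Main results}
Assume that at least two weights are nonzero. Put
\[
K(u)=\sum_{j=0}^nv_j^2u^j,\qquad g(t)=K(e^{2t})^{-1/2}\bigl(|v_j|e^{jt}\bigr)_{j=0}^n .
\]
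The curve $g$ lies on the unit sphere and extends continuously to $t\in[-\infty,\infty]$. Let $\mathrm d\ell=|g'(t)|\dd t$ be its arclength measure and $L=\ell(\R)$ its length. For Gaussian coefficients, $\E N_n=2L/\pi$ by \cite{EK95}. Define $d(s,t),\vt(t)\in[0,\pi/2]$ by
\[
\cos d(s,t)=\frac{K(e^{s+t})}{\sqrt{K(e^{2s})K(e^{2t})}},\qquad \cos2\vt(t)=\frac{K(-e^{2t})}{K(e^{2t})}.
\]
Thus $d(s,t)$ is the spherical distance from $g(s)$ to $g(t)$, and $\vt(t)$ is the angle between $g(t)$ and the span of the even coordinates. The \emph{reduced length} is
\begin{equation}\label{eq:Lambda}
\Lambda=L-\sup\sum_i\Bigl(2|\vt(b_i)-\vt(a_i)|-\frac\pi2\Bigr)\in[0,L],
\end{equation}
where the supremum runs over finite, possibly empty, families of non-overlapping intervals $[a_i,b_i]\subset[-\infty,\infty]$. This supremum is twice a truncated variation of $\vt$ in the sense of \L ochowski \cite{Lo13}. The \emph{energy} is
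\[
\B=\iint_{\mathcal D}\frac{\mathrm d\ell(s)\dd\ell(t)}{d(s,t)},\qquad
\mathcal D=\bigl\{s<t:\ d(s,t)\le\tfrac14,\ \ell([s,t])>3d(s,t)\bigr\}.
\]

\begin{theorem}[Arbitrary weights]\label{thm:main}
There are absolute constants $c,C>0$ such that, for i.i.d.\ standard Gaussian $\xi_j$, every $n$, and all real weights with at least two nonzero,
\[
c(\Lambda+\B)\le\Var N_n\le C(\Lambda+\B).
\]
\end{theorem}

The term subtracted in \eqref{eq:Lambda} accounts for forced zeros. For instance, $\xi_0+\xi_3x^3$ has exactly one real zero almost surely, and here $L=\pi/2$ while $\Lambda=\B=0$. The energy accounts for bursts, which occur where a long arc of $g$ has small diameter.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item With absolute constants, $\Var N_n^+\asymp L+\B$. In particular, $\Var N_n^+\ge c\,\E N_n^+$.
\item Multiplying each weight by a factor in $[1/C_0,C_0]$ changes $\Var N_n^+$ by at most a factor depending only on $C_0$.
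\item If $0<v_j^2\le C_0|v_{j-1}v_{j+1}|$ for $0<j<n$, then $1+\Var N_n\asymp L+\B$, with constants depending only on $C_0$.
\end{enumerate}
\end{corollary}

By conditioning on the scales, the inequality $\Var N_n^+\ge c\,\E N_n^+$ extends to Gaussian scale mixtures, such as symmetric stable coefficients. There is no converse inequality, as the following example shows. Sparse polynomials of a similar kind were used in \cite{JPSZ} to make the mean large.

\begin{example}\label{ex:burst}
Let $v_0=1$, let $v_{2^i}=1/m$ for $0\le i\le m$, and let all other weights vanish. Then $\E N_n=O(1)$, while $\Var N_n\gg\sqrt m$ as $m\to\infty$.
\end{example}

Theorem \ref{thm:main} cannot hold for all coefficient laws: with random signs, $\xi_0+3\xi_1x+\xi_2x^2$ always has two real zeros. For general coefficients we use the following two conditions.

\begin{condition}\label{cond:xi}
The $\xi_j$ are independent, $\E\xi_j=0$, $\E\xi_j^2=1$, and the family $(\xi_j^2)_{j\ge0}$ is uniformly integrable.
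\end{condition}

\begin{condition}[Doubling]\label{cond:v}
There is a constant $C_0$ such that $0<|v_j|\le C_0|v_k|$ whenever $0\le j,k\le n$ and $\frac12\le\frac{1+j}{1+k}\le2$.
\end{condition}

\begin{theorem}[Doubling weights]\label{thm:doubling}
Under Conditions \ref{cond:xi} and \ref{cond:v}, there are $c,C>0$, depending only on $C_0$ and the modulus of uniform integrability, such that for all large $n$,
\[
c\log n\le\Var N_n\le C\log n.
\]
\end{theorem}

This contains Theorem \ref{thm:N} and weakens both of its hypotheses. It allows $|v_j|\asymp(1+j)^\tau$ for every real $\tau$, and also weights whose local growth exponent wanders in any bounded interval. For i.i.d.\ centered coefficients, finite variance suffices. We do not determine optimal constants or limit laws in either theorem.

\subsection{Strategy of the proof}
From \cite{N26} we take two ideas: separating near from far pairs of intervals, and testing a chaos projection against localized vectors. Chaos lower bounds are well established for stationary processes \cite{ABF23,LR}. In our setting there is no control on the speed or curvature of $g$, and positive and negative zeros can compensate each other exactly.

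\begin{step}[Geometry, Section \ref{sec:geom}]
Total positivity of $e^{jt}$ gives exponential decay of correlations for $g$ and for its tangent direction. This yields sharp local second moments.
\end{step}

\begin{step}[Upper bound, Section \ref{sec:upper}]
After the forced zeros are removed, what remains has mean of order $\Lambda$, and its local second moments add up to order $\Lambda+\B$.
\end{step}

\begin{step}[Lower bound, Sections \ref{sec:chaos} and \ref{sec:lower}]
We test $N_n$ against Hermite polynomials of high degree, in a direction that lies on a tangent great circle of $g$ but away from the curve. The arc of tangency then dominates all contributions of the opposite sign.
\end{step}

\begin{step}[General coefficients, Section \ref{sec:general}]
The upper bound is proved directly by anti-concentration. The lower bound comes from the zeros outside $[-1,1]$, where comparison with Theorem \ref{thm:main} is possible.
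\end{step}

\subsection{Notation and conventions}
We write $X\ll Y$ or $X=O(Y)$ for $|X|\le CY$, and $X\asymp Y$ for $X\ll Y\ll X$. In Sections \ref{sec:geom}--\ref{sec:lower}, $\xi=(\xi_j)$ is standard Gaussian, we assume $v_j\ge0$ without loss of generality, and constants are absolute unless stated otherwise. There we drop the index $n$. We let $N^\pm(I)$ count the $t\in I$ with $P_n(\pm e^t)=0$, and put $N(I)=N^+(I)+N^-(I)$. The zero at the origin has deterministic multiplicity and is ignored.

\section{Geometry of the normalized Gaussian process}\label{sec:geom}
Let $\Phi(t)=\frac12\log K(e^{2t})$, $m=\Phi'$, $\sigma=|g'|$, and $h=g'/\sigma$. Then
\[
g_j=v_je^{jt-\Phi},\qquad g_j'=(j-m)g_j,\qquad\Phi''=2\sigma^2>0 .
\]
Each $g_j$ is log-concave, so $L\le2\sum_j\sup g_j<\infty$. With $\D=\diag((-1)^j)$, the counts $N^+$ and $N^-$ refer to the zeros of $\langle\xi,g\rangle$ and $\langle\xi,\D g\rangle$. They have the same law.

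\subsection{Cells and decay of correlations}
Let $r=\cos d$. For $s<t$,
\[
-\log r(s,t)=\Phi(s)+\Phi(t)-2\Phi\Bigl(\frac{s+t}2\Bigr)=\int_s^t\min\{u-s,t-u\}\Phi''(u)\dd u .
\]
Hence $d(I):=d(s,t)$ increases strictly with $I=[s,t]$, and $-\log r$ is superadditive. By convexity,
\begin{equation}\label{eq:chord}
\text{on $[s,t]$, $\Phi$ lies below its chord by at most $-\log r(s,t)$.}
\end{equation}

Starting from $t_0=-\infty$, cut the line into consecutive \emph{cells} $I_k=[t_{k-1},t_k]$ with $d(I_k)=1/4$, except that the last cell may have $d(I_k)<1/4$. Put $\sep(s,t)=|k-l|$ for $s\in I_k$ and $t\in I_l$. Superadditivity gives $r(s,t)\ll e^{-c\sep(s,t)}$. An interval with $d(I)\le\pi/3$ or $\ell(I)=O(1)$ meets $O(1)$ cells, and every pair in $\mathcal D$ lies in the union of two adjacent cells.

\begin{lemma}\label{lem:decay}
If $w$ and $w'$ are unit vectors in $\operatorname{span}\{g(s),h(s)\}$ and $\operatorname{span}\{g(t),h(t)\}$, respectively, then $\sum_j|w_jw'_j|\ll e^{-c\sep(s,t)}$.
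\end{lemma}

\begin{proof}
For $s<u$, convexity gives $\log r(s,u)\ge\Phi(u)-\Phi(s)-m(u)(u-s)$. Therefore
\begin{equation}\label{eq:tail}
g_j(s)\le r(s,u)g_j(u)\qquad\text{for }j\ge m(u).
\end{equation}
The same bound holds for $u<s$ and $j\le m(u)$.

We may assume that $s<t$ and that $\sep(s,t)$ is large. Choose $s<s_1<s_2<s_3$ with consecutive correlations $1/2$. By \eqref{eq:tail}, the indices $j\in[m(s_1),m(s_3)]$ carry at least half of $\sum_jg_j(s_2)^2=1$. The ratio $h_j(s)/g_j(s_2)$ is a positive multiple of $(j-m(s))e^{-j(s_2-s)}$. It decreases for $j\ge m(s_1)$, because
\[
(m(s_1)-m(s))(s_2-s)\ge-2\log r(s,s_1)>1.
\]
Since $|h(s)|=1$, we get $h_j(s)\le\sqrt2g_j(s_2)$ for $j\ge m(s_3)$.

Now choose $u$ in a cell halfway between those of $s$ and $t$. By \eqref{eq:tail}, the restriction of $w$ to $j\ge m(u)$ has norm $O(e^{-c\sep(s,t)})$. By symmetry, so does the restriction of $w'$ to $j\le m(u)$. The Cauchy--Schwarz inequality finishes the proof.
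\end{proof}

\subsection{The tangent direction}
Let $I=[a,b]$ be bounded, with $d(I)\le1/4$. Put $\gamma(t)=g(t)/r(a,t)$ and $T=\gamma'/|\gamma'|$ on $I$. The central projection taking $g$ to $\gamma$ is bi-Lipschitz on the cap of radius $1/4$, and it maps great circles to lines. The next argument goes back to Karlin and McGregor \cite{KM59}.

\begin{lemma}\label{lem:tangent}
In a suitable orthonormal basis, $T(s)$ and $T(s)\wedge T(t)$ have nonnegative coordinates for all $s\le t$ in $I$. The function $\psi(s,t)=-\log\langle T(s),T(t)\rangle$ is finite and superadditive.
\end{lemma}

\begin{proof}
Let $\mathsf J=\diag(j)$, and orthonormalize $g(a),\mathsf Jg(a),\mathsf J^2g(a),\dots$ to obtain $e_0,e_1,\dots$. In this basis, $\mathsf J$ is tridiagonal with positive entries next to the diagonal. Its action as a derivation on each exterior power is irreducible, with nonnegative off-diagonal entries. So all minors of $e^{(t-a)\mathsf J}$ are positive for $t>a$.

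The vector $y=e^{(t-a)\mathsf J}e_0$ is proportional to $g(t)$. Up to positive factors, $y\wedge y'$ and $y\wedge y'\wedge y''$ are the images of $e_0\wedge e_1$ and $e_0\wedge e_1\wedge e_2$. For $\gamma_k=y_k/y_0$ and $t>a$, this says that $\gamma_k'>0$ and $\gamma_k'\gamma_l''-\gamma_k''\gamma_l'>0$ when $0<k<l$. Thus $T_l/T_k$ increases, which is the first claim. Also $\gamma_1'>0$ on all of $I$, so $\psi$ is finite. Finally, for $s<t<u$,
\[
e^{-\psi(s,t)-\psi(t,u)}-e^{-\psi(s,u)}=\langle T(s)\wedge T(t),T(t)\wedge T(u)\rangle\ge0.\qedhere
\]
\end{proof}

Any subinterval of $I$ can therefore be cut into consecutive \emph{steps} $J_i$ with $\psi(J_i)=1$, except that the last may have $\psi<1$. Tangents in $J_i$ and $J_{i'}$ have inner product at most $e^{1-|i-i'|}$. Integrating twice, we obtain, for $s<t$ in that subinterval,
\begin{equation}\label{eq:steps}
d(s,t)^2\ll\sum_i\ell(J_i\cap[s,t])^2 .
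\end{equation}

\subsection{Kac--Rice formulas}
For $s<t$, let $\alpha$ and $\beta$ be the angles between $g$ and its geodesic chord at $g(s)$ and at $g(t)$. In arclength, $\cos\alpha=-\partial_sd\ge0$ and $\cos\beta=\partial_td\ge0$. Given zeros at $s$ and $t$, the variables $\langle\xi,h(s)\rangle$ and $\langle\xi,h(t)\rangle$ have standard deviations $\sin\alpha$ and $\sin\beta$. By the Kac--Rice formula \cite[Theorem 3.2]{AW09}, the two-point intensity of $N^+$ with respect to $\ell\otimes\ell$ satisfies
\begin{equation}\label{eq:rho2}
\rho_2(s,t)\asymp\frac{\sin\alpha\sin\beta}{\sin d(s,t)} .
\end{equation}

Let $\B(I)$ be the contribution of $\mathcal D\cap I^2$ to $\B$. If $d(I)\le1/4$, then
\begin{equation}\label{eq:quarter}
\ell(I)^2/d(I)\ll\ell(I)+\B(I).
\end{equation}
Indeed, when $\ell(I)>6d(I)$, all pairs taken from the first and last quarters of the arc lie in $\mathcal D$.

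\begin{lemma}\label{lem:pairs}
We have $\B\ll\iint_{\mathcal D}\rho_2\dd\ell\dd\ell$. Moreover, if $d(I)\le1/4$, then
\[
\E\bigl[N^+(I)(N^+(I)-1)\bigr]\ll\ell(I)-d(I)+\B(I).
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may work on a bounded interval in both parts. Fix $s$ and put $f(t)=\ell([s,t])/d(s,t)$. Each component of $\{f>3\}$ starts with $f=3$, and on it the arclength derivative of $f$ is at most $(1-3\cos\beta)/d$. Hence $\iint_{\mathcal D}\cos\beta/d\le\B/3$, and likewise for $\alpha$. The first claim follows from \eqref{eq:rho2} and $\sin\alpha\sin\beta\ge1-\cos\alpha-\cos\beta$.

For the second claim, parametrize $\gamma$ by its own arclength on $[0,\lambda]$. From now on, $\alpha$ and $\beta$ refer to $\gamma$; this changes their sines by bounded factors. The excess $e(s,t)=t-s-|\gamma(t)-\gamma(s)|$ is superadditive, and
\[
e:=e(0,\lambda)\asymp\int_0^\lambda\sin^2\alpha(s,\lambda)\dd s\asymp\int_0^\lambda\sin^2\beta(0,t)\dd t\asymp\ell(I)-d(I).
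\]
Pairs in $\mathcal D$ contribute $O(\B(I))$. For the other pairs, $d(s,t)\asymp t-s$. It suffices to show that the integral of $\sin\alpha\sin\beta/(t-s)$ over them is $O(e)$.

\emph{Pairs with $t-s\ge\min\{s,\lambda-t\}$.} Put $z=\gamma(t)-\gamma(s)=\int_s^tT$. Lemma \ref{lem:tangent} gives
\[
\partial_t\cos\alpha=-|z|^{-3}\langle T(s)\wedge z,z\wedge T(t)\rangle\le0.
\]
Thus $\alpha(s,t)\le\alpha(s,\lambda)$, and similarly $\beta(s,t)\le\beta(0,t)$. For these pairs, $(t-s)^{-1}\le3(s+t)^{-1}+3(2\lambda-s-t)^{-1}$. Hilbert's inequality bounds their contribution by $O(e)$.

\emph{The remaining pairs.} These are covered by the squares $Q^2$, where $Q$ is $[\lambda/16,15\lambda/16]$, or $[2^{-p-2}\lambda,2^{-p}\lambda]$ with $p\ge3$, or the mirror image of such an interval. Extend each $Q$ by $|Q|/20$ on both sides to obtain $\wt Q\subset[0,\lambda]$. Then
\[
2|\wt Q|\,e(\wt Q)\ge\iint_{\wt Q^2}\bigl(1-\langle T(s),T(t)\rangle\bigr)\dd s\dd t\gg|Q|^2\min\{1,\psi(Q)\}.
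\]
Bounded overlap gives $\sum e(\wt Q)\ll e$. So it is enough to bound the contribution of $Q^2$ by $O(|Q|\min\{1,\psi(Q)\})$.

Cut $Q$ into steps. Since $\cos\alpha,\cos\beta\ge e^{-\psi(s,t)}$, we have $\sin\alpha\sin\beta\le2\psi(s,t)$. Within a step $J$, superadditivity gives $\int\psi(s,s+u)\dd s\le u\psi(J)$. Hence pairs within $J$ contribute at most $2|J|\psi(J)$, and the sum over $J$ is acceptable.

Pairs in different steps occur only if $\psi(Q)>1$. For such a pair, \eqref{eq:steps} and $d(s,t)\asymp t-s$ show that $[s,t]$ contains an endpoint of a step $J$ with $t-s\ll|J|$. For fixed $J$, the integral of $1/(t-s)$ over these pairs is $O(|J|)$. Summing over $J$ gives $O(|Q|)$.
\end{proof}

\section{The upper bound}\label{sec:upper}
Let $P_e$ and $P_o$ be the even and odd parts of $P_n$. We attach subscripts $e$ and $o$ to the objects of Section \ref{sec:geom} built from them. For a part with fewer than two terms, the length and any undefined vector are taken to be zero. Then $g=\cos\vt\,g_e+\sin\vt\,g_o$, and
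\begin{equation}\label{eq:eo}
\log\tan\vt=\Phi_o-\Phi_e,\qquad\sigma^2=\vt'^2+\sigma_e^2\cos^2\vt+\sigma_o^2\sin^2\vt .
\end{equation}
Also $|\vt(s)-\vt(t)|\le d(s,t)$. Multiplying $P_n$ by $x$ exchanges the parities and replaces $\vt$ by $\pi/2-\vt$. We use this symmetry freely.

\subsection{Runs}
\begin{lemma}\label{lem:runs}
If the supremum in \eqref{eq:Lambda} is positive, it is attained by intervals $R_i=[\tau_{i-1},\tau_i]$, where $-\infty=\tau_0<\dots<\tau_p=\infty$. The increments of $\vt$ over the $R_i$ alternate in sign and exceed $\pi/4$ in modulus. If the increment over $R_i$ is positive, then $\vt|_{R_i}$ is minimal at $\tau_{i-1}$, is maximal at $\tau_i$, and never drops by more than $\pi/4$. The symmetric statement holds for negative increments.
\end{lemma}

\begin{proof}
Only intervals with increment exceeding $\pi/4$ matter, and there are at most $4L/\pi$ of them in a family. So the supremum is attained. Take an optimal family with the fewest intervals.

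Suppose that $\vt$ rises over two consecutive intervals $[a,b]$ and $[a',b']$. If $\vt(b)-\vt(a')>\pi/4$, inserting $[b,a']$ increases the sum. Otherwise, merging the two does not decrease it. Both are impossible, so the signs alternate.

If $\vt$ rises over $[a,b]$ and falls over the next interval $[a',b']$, optimality forces $\vt(b)=\vt(a')=\max_{[a,b']}\vt$. We may thus close all gaps. Suppose the first interval $[a,b]$ is rising. We have $\vt(-\infty)\in\{0,\pi/2\}$, and the value $\pi/2$ would let us add $[-\infty,a]$ profitably. So we may take $a=-\infty$, and similarly at the other end. The extremal property follows by applying the optimality argument to the resulting partition. A drop exceeding $\pi/4$ inside a rising interval would let us split it profitably into three.
\end{proof}

We call the $R_i$ \emph{runs}. A run is \emph{short} if $\ell(R_i)\le2\pi$ and \emph{long} otherwise. Put $\eta_i=\min\{\vt(\tau_i),\pi/2-\vt(\tau_i)\}<\pi/4$ and $\mathcal H=\sum_i\eta_i$. Since $\eta_0=\eta_p=0$,
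\begin{equation}\label{eq:Lam2}
\Lambda=\sum_i\bigl(\ell(R_i)-|\vt(\tau_i)-\vt(\tau_{i-1})|\bigr)+2\mathcal H .
\end{equation}
If the supremum in \eqref{eq:Lambda} is zero, we may assume that $\vt\le\pi/4$ and $\vt(\pm\infty)=0$. In this \emph{exceptional case}, we declare the whole line to be one long run and put $\mathcal H=0$.

\begin{lemma}\label{lem:valley}
Let $0<i<p$ and suppose that $\tau_i$ is a minimum of $\vt$. There is a bounded interval $J\subset R_i\cup R_{i+1}$ containing $\tau_i$, on which $\eta_i\le\vt\le2\eta_i$, with $d_o(J)\ge\pi/3$.
\end{lemma}

\begin{proof}
Take the component of $\{\vt<2\eta_i\}$ containing $\tau_i$. At both of its ends, $\tan\vt\ge2\tan\eta_i>0$. By \eqref{eq:eo} and the convexity of $\Phi_e$, the value $\Phi_o(\tau_i)$ lies at least $\log2$ below the chord of $\Phi_o$. Now apply \eqref{eq:chord}.
\end{proof}

The zeros counted by $N$ are almost surely simple, and they are the sign changes of $|P_o(e^t)|-|P_e(e^t)|$. This function is positive at $t$ with probability $2\vt(t)/\pi$. Call a zero \emph{backward} if the function decreases through it on a rising run, or increases through it on a falling run. Let $U$ be the random measure that gives mass $2$ to each backward zero in a short run and mass $1$ to each zero in a long run.

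Within a run, forward and backward zeros alternate. Hence, for $I=[s,t]$ in a short rising run, $N(I)-U(I)$ is the increment over $I$ of the indicator of $\{|P_o|>|P_e|\}$. It follows that $\E U=\frac2\pi\mu$, where
\[
\mathrm d\mu=\begin{cases}\mathrm d\ell-\mathrm d\vt&\text{on short rising runs},\\ \mathrm d\ell+\mathrm d\vt&\text{on short falling runs},\\ \mathrm d\ell&\text{on long runs}.\end{cases}
\]
Let $Y_i$ be the indicator that, at $\tau_i$, the part with the smaller variance has the larger modulus. Then $\E Y_i=2\eta_i/\pi$. Summing over the runs and using \eqref{eq:Lam2}, we get
\begin{equation}\label{eq:decomp}
N=\mathrm{const}+U(\R)-\sum_ic_iY_i,\qquad\mu(\R)+\mathcal H\asymp\Lambda,
\end{equation}
with deterministic $c_i\in\{0,1,2\}$.

\subsection{Local bounds and covariances}
\begin{lemma}\label{lem:local}
We have $\mathcal Q:=\sum_k\E U(I_k)^2\asymp\mu(\R)+\B$.
\end{lemma}

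\begin{proof}
An interval with $d(I)\le1/2$ meets at most two runs. If $I$ is the intersection of a cell and a run, then $\ell(I)-d(I)\le\mu(I)$ and
\[
U(I)^2\ll U(I)+\sum_\pm N^\pm(I)(N^\pm(I)-1).
\]
Lemma \ref{lem:pairs} gives the upper bound.

Since $U$ is integer-valued, $\mu(\R)\ll\mathcal Q$. Let $I$ be a union of two adjacent cells, and count the pairs of positive zeros in $\mathcal D\cap I^2$. As $N(I)\le U(I)+2$, there are $O(U(I)^2)$ such pairs when $U(I)\ge1$. When $U(I)=0$, there is at most one pair $(s,t)$, and it straddles the common endpoint $\tau_i$ of two short runs. In that case
\[
3d(s,t)<\ell([s,t])\le\mu(I)+2d(s,t),
\]
so a positive zero lies within arclength $3\mu(I)$ of $\tau_i$. This has probability $O(\mu(I))$. Summing over $I$ and using Lemma \ref{lem:pairs}, we get $\B\ll\mathcal Q$.
\end{proof}

To each $z=(t,\pm)$ we attach an orthogonal projection $\Pi_z$. On a short run, its range is spanned by $g_e,h_e,g_o,h_o$ at $t$. On a long run, it is spanned by $g,h$ or by $\D g,\D h$, according to the sign. Let $G$ be the corresponding process $\langle\xi,g\rangle$ or $\langle\xi,\D g\rangle$.

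By the weighted Rice formula \cite[Theorem 6.4]{AW09}, $U$ has intensity $\E F_z$, and two-point intensity $\E F_zF_{z'}$ wherever the two values of the processes are nondegenerate. Here $F_z$ is $\delta_0(G(t))|G'(t)|$ times the mass assigned to the zero. That mass depends only on the sign of the product of $G'(t)$ with the value of the other process. Thus $F_z$ is a nonnegative, even, scale-invariant functional of $\Pi_z\xi$. Likewise, $Y_i$ is such a functional of the projection onto $g_e(\tau_i),g_o(\tau_i)$.

\begin{lemma}\label{lem:mix}
Let $F,F'$ be two of these functionals, with projections $\Pi,\Pi'$. If $\omega=\tr\Pi\Pi'$ is below a small absolute constant, then $\E FF'=(1+O(\omega))\,\E F\,\E F'$.
\end{lemma}

\begin{proof}
In orthonormal coordinates, the inverse covariance of $(\Pi\xi,\Pi'\xi)$ has diagonal blocks $\mathrm{Id}+O(\omega)$, off-diagonal blocks $O(\sqrt\omega)$, and determinant $1+O(\omega)$. So its density $f$ and the standard Gaussian density $f_0$ satisfy
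\[
\bigl|\tfrac12(f(x,y)+f(x,-y))-f_0(x,y)\bigr|\ll\omega f_0(x/\sqrt2,y/\sqrt2).
\]
Integrate against $F(x)F'(y)$, using evenness on the left and scale invariance on the right.
\end{proof}

\begin{proposition}\label{prop:upper}
With $\mathcal S=\sum_k\mu(I_k)^2$, we have
\[
\Var N\ll\Lambda+\B\ll\Var N+\mathcal H+\mathcal S.
\]
\end{proposition}

\begin{proof}
For points $z,z'$ in long runs, Lemma \ref{lem:decay} gives $\omega(z,z')\ll e^{-c\sep(t,t')}$. By Lemma \ref{lem:valley}, runs $R_i$ and $R_{i'}$ are separated by at least $c|i-i'|-C$ cells of $P_o$, and likewise of $P_e$. Lemma \ref{lem:decay}, applied to these two polynomials, gives $\omega\ll e^{-c|i-i'|}$ for points of short runs $R_i,R_{i'}$, and also for the pair $Y_i,Y_{i'}$.

Use Lemma \ref{lem:mix} for distant pairs of cells or runs, and the Cauchy--Schwarz inequality for near pairs. This gives $\Var\sum c_iY_i\ll\mathcal H$. It also shows that the short and long parts of $U(\R)$ each have variance $O(\mathcal Q)$, since a short run meets $O(1)$ cells. The first inequality now follows from \eqref{eq:decomp} and Lemma \ref{lem:local}.

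The two-point intensity is nonnegative, so it is at least $(1-C\omega)\E F_z\E F_{z'}$ for all pairs. Let $A_1$ and $A_2$ be the integrals of $\sum_\pm\Pi_{(t,\pm)}\dd\mu(t)$ over the short and the long runs. Then
\[
\Var U(\R)\ge\mathcal Q-C\mathcal S-C\tr(A_1+A_2)^2 .
\]
The decay estimates above give $\tr(A_1+A_2)^2\le2\tr A_1^2+2\tr A_2^2\ll\mathcal S$. Since $\Var U(\R)\ll\Var N+\mathcal H$, the second inequality follows.
\end{proof}

\section{Wiener chaos of high order}\label{sec:chaos}
It remains to control $\mathcal H+\mathcal S$. For a unit vector $w$, put $\V(w)=\Var\E[N\mid\langle\xi,w\rangle]$, $\varphi_+=\langle w,g\rangle$, and $\varphi_-=\langle w,\D g\rangle$. A dot denotes differentiation in arclength.

\begin{lemma}\label{lem:chaos}
Let $\mathcal P_q(x,y)=\sum_{k=0}^q\binom qk\frac{x^{2q-2k}y^{2k}}{1-2k}$. Then
\begin{equation}\label{eq:V}
\V(w)=\frac1{\pi^2}\sum_{q\ge1}\binom{2q}q4^{-q}\Bigl(\sum_\pm\int\mathcal P_q(\varphi_\pm,\dot\varphi_\pm)\dd\ell\Bigr)^2 .
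\end{equation}
If $w_i\in\operatorname{span}\{g(s_i),h(s_i)\}$ are unit vectors and each cell contains $O(1)$ of the $s_i$, then $\sum_i\V(w_i)\ll\Var N$.
\end{lemma}

\begin{proof}
Let $Z$ be standard Gaussian. The Kac--Rice formula for the shifted coefficients $\xi+uw$ gives
\[
\E\bigl[Ne^{u\langle\xi,w\rangle-u^2/2}\bigr]=\frac1{\sqrt{2\pi}}\sum_\pm\int e^{-u^2\varphi_\pm^2/2}\,\E|Z+u\dot\varphi_\pm|\dd\ell .
\]
Insert $\E|Z+y|=\sqrt{2/\pi}\sum_k\frac{(-y^2/2)^k}{k!(1-2k)}$ and compare powers of $u$. This identifies the Hermite coefficients of $\E[N\mid\langle\xi,w\rangle]$, and Parseval's identity gives \eqref{eq:V}.

Let $f_i=\E[N\mid\langle\xi,w_i\rangle]-\E N$. Their Hermite expansions give $|\E f_if_l|\le|\langle w_i,w_l\rangle|\,\|f_i\|_2\|f_l\|_2$. By Lemma \ref{lem:decay}, $\|\sum f_i\|_2^2\ll\sum\V(w_i)=\Cov(N,\sum f_i)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

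Write $\rho^2=x^2+y^2$. Since $\frac1{2k-1}\ge\frac1{2k+1}-2\cdot\mathbf 1_{k=0}$, Jensen's inequality for the binomial law gives
\begin{equation}\label{eq:Pq}
-\mathcal P_q(x,y)\ge\frac{\rho^{2q}}{1+2qy^2/\rho^2}-2x^{2q}.
\end{equation}

Fix a large absolute constant $C_1$. Call a cell $I_k$ \emph{light} if $\ell(I_l)\le C_1(1+|k-l|)$ for all $l$.

\begin{lemma}\label{lem:heavy}
The sum of $1+\ell(I_k)^2$ over the cells that are not light is $O(\Var N)$.
\end{lemma}

\begin{proof}
By \eqref{eq:chord} and log-concavity, the total variation of $g_j$ on $I_l$ is $O(g_j(t_{l-1})+g_j(t_l))$. For $w=g(s)$ with $s\in I_k$, it follows that
\[
\int\dot\varphi_\pm^2\dd\ell\le\int|\dot\varphi_\pm|\dd\ell\ll\sum_lr(s,t_l)\ll1,\qquad\int\varphi_+^2\dd\ell\gg\ell(I_k).
\]
As $\mathcal P_1(x,y)=x^2-y^2$, we get $\V(w)\gg\ell(I_k)^2$ whenever $\ell(I_k)>C_1$. By Lemma \ref{lem:chaos}, the sum of $\ell(I_k)^2$ over such cells is $O(\Var N)$. Every cell that is not light lies within $\ell(I_k)$ cells of such an $I_k$.
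\end{proof}

The next proposition produces variance wherever one parity is visible and its direction moves.

\begin{proposition}[Test vectors]\label{prop:test}
Let $\delta,\eta\in(0,1]$. Let $J$ be a bounded subinterval of a cell that lies at most $1/\delta$ cells from a light cell. Suppose that
\begin{enumerate}
\item[(a)] $\ell(J)+\B(J)\le\eta/\delta$;
\item[(b)] $\ell\{t:d(s,t)\le\varrho\}\le\varrho/\delta$ for $s\in J$ and $\eta\le\varrho\le1$;
\item[(c)] $\sin\vt\le\eta/\delta$ on $J$, and $\int_J\sin\vt\dd\ell_o\ge\delta\eta$.
\end{enumerate}
Then $\V(w)\ge c_\delta\eta$ for some $s\in J$ and some unit vector $w\in\operatorname{span}\{g(s),h(s)\}$. The same holds with $\cos\vt$ and $\ell_e$ in (c).
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\delta$.

\emph{Nearly straight arcs.} Cut $J$ into steps, and let $\nu(y)$ be one plus the number of steps of length greater than $y\eta$. By (a), $\int_0^1\nu(y)\dd y\ll1$. So for each $x\in(0,1)$ there is $y\in[x,1]$ with $y\nu(y)\ll1/\log(1/x)$.

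The steps of length at most $y\eta$ form at most $\nu(y)$ intervals $J'$. By \eqref{eq:steps}, $d(J')^2\ll y\eta\,\ell(J')$. Then \eqref{eq:quarter} and (a) give $\sum\ell(J')^{3/2}\ll\sqrt y\,\eta^{3/2}$. By H\"older's inequality,
\[
\sum\ell(J')\ll(y\nu(y))^{1/3}\eta .
\]
Taking $x$ small, we find $O(1)$ steps that cover all of $J$ except for length $\delta\eta/4$.

The vector $h$ is a Lipschitz function of $(g,T)$, and $\psi$ is superadditive. Hence, for any $\kappa\in(0,1)$, these steps can be cut into $O(\kappa^{-2})$ intervals of length at most $\kappa\eta$ on which $h$ varies by at most $\kappa$. We call them \emph{$\kappa$-arcs}.

\emph{Choice of $s$.} Let $g^o$ and $h^o$ be the projections of $g$ and $h$ onto the odd coordinates. The component of $h^o$ orthogonal to $g^o$ has norm $\lambda=\sigma_o\sin\vt/\sigma\le1$. By (a) and (c), the set where $\lambda\ge\delta^2/2$ has length at least $\delta\eta/2$ in $J$.

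On a $(\delta^2/4)$-arc meeting this set, $g^o$ moves with speed at least $\delta^2/4$ in a fixed direction. So the part of that arc where $|g^o|\le c_1\eta$ has length $O(c_1\eta)$. Fix $c_1$ small. The chosen steps then contain a set of length at least $\delta\eta/8$ on which
\begin{equation}\label{eq:good}
\lambda\ge\delta^2/2,\qquad c_1\eta\le|g^o|\le\eta/\delta .
\end{equation}
Thus, for every $\kappa$, some $\kappa$-arc $A$ with $\ell(A)\gg\kappa^2\eta$ contains a point $s$ satisfying \eqref{eq:good}. No constant below depends on $\kappa$ until it is fixed.

\emph{Choice of $w$.} By \eqref{eq:good}, the line $y\mapsto g^o(s)+yh^o(s)$ stays at distance at least $c_2\eta$ from the origin. Its negative part vanishes at $y=0$. Since $|h^o(s)|\gg1$, the negative part has norm at least $c_2\eta$ at one of $y=\pm C\eta$. Choose $|y|\le C\eta$ for which this norm equals $c_2\eta/2$. Then the positive part also has norm at least $c_2\eta/2$. Put
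\[
w=\frac{g(s)+yh(s)}{\sqrt{1+y^2}} .
\]
The odd coordinates of each of $\pm g(t)$ and $\pm\D g(t)$ have a single sign. Hence $|\varphi_\pm|\le1-c\eta^2$ everywhere. Also $|\varphi_\pm(t)|\le\sum_j|w_j|g_j(t)$, and the unit vector $(|w_j|)_j$ is within $O(\eta)$ of $g(s)$. Together these give
\[
|\varphi_\pm(t)|\le1-c(\eta^2+d(s,t)^2).
\]
By Lemma \ref{lem:decay} and the nearby light cell, $\int|\varphi_\pm|\dd\ell\ll1$. With (b), the measure $|\varphi_\pm|\dd\ell$ gives mass $O(\varrho)$ to $\{d(s,\cdot)\le\varrho\}$ for all $\varrho\ge\eta$. Therefore, for $q\ge\eta^{-2}$,
\begin{equation}\label{eq:small}
\int\varphi_\pm^{2q}\dd\ell\le e^{-cq\eta^2}\int e^{-cd(s,t)^2/\eta^2}|\varphi_\pm(t)|\dd\ell(t)\ll\eta e^{-cq\eta^2}.
\end{equation}

\emph{Conclusion.} For $t\in A$, the vector $w$ is within $O(\kappa\eta)$ of $(g(t)+yh(t))/\sqrt{1+y^2}$. So on $A$ we have $\varphi_+^2+\dot\varphi_+^2\ge1-C\kappa^2\eta^2$ and $|\dot\varphi_+|\ll\eta$. For small $\kappa$ and $(\kappa\eta)^{-2}\le q\le2(\kappa\eta)^{-2}$, \eqref{eq:Pq} and \eqref{eq:small} yield
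\[
-\sum_\pm\int\mathcal P_q(\varphi_\pm,\dot\varphi_\pm)\dd\ell\ge\bigl(c\kappa^4-Ce^{-c/\kappa^2}\bigr)\eta .
\]
Fix $\kappa$ so that the bracket is positive. Since $\binom{2q}q4^{-q}\gg q^{-1/2}$, summing \eqref{eq:V} over these $q$ gives $\V(w)\gg\eta^{-1}\eta^2=\eta$.
\end{proof}

\section{The lower bound}\label{sec:lower}
Divide the line into \emph{blocks} as follows. Each short run is a block, and each long run is cut into blocks with lengths in $[2\pi,4\pi]$. In the exceptional case with $L\le2\pi$, the whole line is one block. All blocks have length between $\pi/4$ and $4\pi$.

\begin{lemma}\label{lem:block}
Every block $R$ satisfies $\mu(R)\ll x:=\int_R(\cos\vt\dd\ell_e+\sin\vt\dd\ell_o)$.
\end{lemma}

\begin{proof}
We may assume that $x$ is small. In the exceptional case, $g_e(-\infty)\perp g_e(\infty)$ and $\cos\vt\gg1$, so $R$ is not the whole line. By symmetry, assume that $R$ lies in a rising run or in the exceptional run. Split $R$ at the first time that $\vt\ge3\pi/8$. Then $\vt\le3\pi/8$ on the first part and $\vt\ge\pi/8$ on the second. Either part may be empty.

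On the first part $[a,b]$, we have $\ell_e\ll x$. By \eqref{eq:chord}, on each bounded subinterval $\Phi_e$ is affine up to a function of total variation $O(x^2)$. By \eqref{eq:eo}, $\log\tan\vt$ is convex up to the same error, unless $\vt\equiv0$. Hence the total variation of $\vt$ on the first part is at most
\[
\vt(a)+\vt(b)-2\min_{[a,b]}\vt+O(x^2).
\]
Symmetrically, on the second part $[b,b']$ it is at most $2\max_{[b,b']}\vt-\vt(b)-\vt(b')+O(x^2)$.

By \eqref{eq:eo}, $\ell(R)$ exceeds the total variation of $\vt$ by at most $x$. In particular, $\ell(R)\le3\pi/2+O(x)<2\pi$, so $R$ is a short run. Then $\vt$ is extremal at the ends of $R$, and the same bounds give $\mu(R)=\ell(R)-(\vt(b')-\vt(a))\ll x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $\B<\infty$ by Lemma \ref{lem:local}. In view of Proposition \ref{prop:upper}, it suffices to prove, for every $\eps\in(0,1)$, that
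\begin{equation}\label{eq:goal}
\mathcal S+\mathcal H\le C\eps(\Lambda+\B)+C_\eps\Var N .
\end{equation}

\emph{The sum $\mathcal S$.} Since $\mu\le2\ell$, cells that are not light contribute $O(\Var N)$ by Lemma \ref{lem:heavy}. A light cell meets $O(1)$ blocks. So it remains to bound $\sum\mu(R)^2$ over the blocks that meet a light cell. Those with $\mu(R)<\eps$ contribute $O(\eps\Lambda)$. Those with $\B(R)>1/\eps$ contribute $O(\eps\B)$.

Each remaining block meets $O(1)$ cells, all of bounded length. By Lemma \ref{lem:block}, it contains an interval to which Proposition \ref{prop:test} applies with $\eta=1$ and $\delta=\delta(\eps)$; here (b) follows from the nearby light cell. Each cell receives $O(1)$ test points. By Lemma \ref{lem:chaos}, there are at most $C_\eps\Var N$ such blocks.

\emph{The sum $\mathcal H$.} The points $\tau_i$, $0<i<p$, adjacent to a long run number $O(\mathcal S)$. Indeed, a long run meets a cell with $\mu(I_k)\gg1$, and a cell meets at most two runs. The points $\tau_i$ in cells that are not light number $O(\Var N)$. The points with
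\[
\mu(R_i\cup R_{i+1})+\B(R_i\cup R_{i+1})>\eta_i/\eps
\]
contribute $O(\eps(\Lambda+\B))$ to $\mathcal H$.

Consider any other $\tau_i$, say a minimum, and take $J$ from Lemma \ref{lem:valley}. The definition of $\mu$ on the two adjacent short runs gives
\[
\ell(J)\le\eta_i/\eps+2\eta_i,\qquad\ell\{t:d(\tau_i,t)\le\varrho\}\le\eta_i/\eps+2\varrho\quad(\varrho\le\pi/4).
\]
Balls of radius at most $1$ centered in $J$ have length $O(1)$, because $\tau_i$ lies in a light cell. Also $\int_J\sin\vt\dd\ell_o\gg\eta_i$, and $J$ meets $O(1)$ cells. Thus Proposition \ref{prop:test} applies to the part of $J$ in one cell, with $\eta=\eta_i$ and $\delta=\delta(\eps)$. By Lemma \ref{lem:chaos}, these $\eta_i$ sum to at most $C_\eps\Var N$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Apply Theorem \ref{thm:main} to $P_n(x^2)$. It has $2N_n^+$ nonzero real zeros, the same $L$ and $\B$, and $\vt\equiv0$.

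(2) Lemma \ref{lem:local}, applied to $P_n(x^2)$, and part (1) give $\Var N_n^+\asymp\sum_k\E N^+(I_k)^2$. With $y_t=(v_je^{jt})_j$, we have $\sigma=|y_t\wedge y_t'|/|y_t|^2$, and \eqref{eq:rho2} reads
\[
\rho_2(s,t)\sigma(s)\sigma(t)\asymp\frac{|y_s\wedge y_t\wedge y_s'|\,|y_s\wedge y_t\wedge y_t'|}{|y_s\wedge y_t|^3}.
\]
The perturbation changes each norm by a bounded factor, and hence also each $\E N^+(I)^2$. It changes $r$ by a bounded factor too, so each old cell meets boundedly many new cells, and conversely.

(3) The hypothesis gives $g_j^2\le\frac{C_0}2(g_{j-1}^2+g_{j+1}^2)$ for $0<j<n$. So if $\eta_i$ is small in terms of $C_0$, then $g_0^2+g_n^2\ge1/2$ at $\tau_i$. Since $g_0=r(-\infty,\cdot)$ and $g_n=r(\cdot,\infty)$, this happens for only $O(1)$ indices $i$. Hence there are $O(1+\mathcal H)$ runs, and $L\ll1+\Lambda$. Conversely, $L\ge\max\{\Lambda,\pi/2\}$.
\end{proof}

\begin{proof}[Verification of Example \ref{ex:burst}]
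From $\sqrt{K(e^{2t})}\ge\max\{1,e^{2^mt}/m\}$ we get $g_{2^i}\le m^{-1+2^{i-m}}$. Hence $L\le2\sum_j\sup g_j=O(1)$. For $2^{-m}\le-t\le1$, choose $j=2^i\asymp1/|t|$. Then $\sigma\ge jg_0g_j\gg1/(m|t|)$. So $I=(-\infty,0]$ has $\ell(I)\asymp1$, while $d(I)\asymp m^{-1/2}$. By \eqref{eq:quarter}, $\B\gg\sqrt m$.
\end{proof}

\section{The non-Gaussian case}\label{sec:general}
We now assume Conditions \ref{cond:xi} and \ref{cond:v}, and constants may depend on their parameters. Uniform integrability gives $c_0>0$ such that, with $\xi_j'$ an independent copy of $\xi_j$,
\begin{equation}\label{eq:ui}
|\E e^{\mathrm i\theta\xi_j}|\le e^{-\theta^2/4}\quad(|\theta|\le c_0),\qquad\Pp\bigl(\tfrac12\le|\xi_j-\xi_j'|\le c_0^{-1}\bigr)\ge c_0 .
\end{equation}
The substitutions $x=\pm e^{-y}$ and $x=\pm e^y$, with $y\ge0$, give two \emph{inner} and two \emph{outer} sheets. After reindexing the $\xi_j$, the zeros on each sheet are those of
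\[
F(y)=\sum_{j=0}^n\xi_jw_je^{-jy},\qquad|w_j|=|v_j|\ \text{ or }\ |w_j|=|v_{n-j}| .
\]
In both cases $w$ is doubling on $[0,n/2]$, and all ratios $|w_j/w_k|$ are at most $n^C$.

\subsection{Local estimates}
Let $1\le m\le n/4$ be an integer and $f(z)=F(z/m)/(\sqrt m\,|w_m|)$. For $z\in[0,1]$, $x>0$, and $p\ge1$,
\begin{equation}\label{eq:ball}
\Pp\Bigl(\max_{k<p}|f^{(k)}(z)|\le x\Bigr)\le C_p(x+m^{-1/2})^p .
\end{equation}
To see this, assume $m\ge p$ and apply \eqref{eq:ui} to the indices $m\le j<2m$. It shows that the characteristic function of $(f^{(k)}(z))_{k<p}$ is at most $e^{-c|\theta|^2}$ in modulus for $|\theta|\le c\sqrt m$. Now use Esseen's inequality \cite{Es66}: a random vector $X\in\R^p$ satisfies $\Pp(|X|\le x)\le C_px^p\int_{|\theta|\le1/x}|\E e^{\mathrm i\langle\theta,X\rangle}|\dd\theta$.

The next lemma combines Jensen's formula with a lacunary small-ball argument, as in \cite{DNV18,KLN}.

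\begin{lemma}\label{lem:moments}
On each sheet, the numbers of zeros with $y\in[1,\infty]$, with $y\in[0,8/n]$, and with $y\in[2^{-i-1},2^{-i}]$, $1\le2^i\le n/4$, have moments of every order bounded uniformly in $n$ and $i$.
\end{lemma}

\begin{proof}
Choose a constant integer $D$ so that $(1+j)^D|v_j|\ll(1+k)^D|v_k|$ for $j\le k$. Replacing $v_j$ by $(1+j)^Dv_j$ applies $P\mapsto(xP)'$ a total of $D$ times. By Rolle's theorem, this lowers each count by at most $D$. So we may assume that $|w_j|\ll(1+j/m)^C|w_m|$ for all $j\le n$ and $1\le m\le n/4$.

Take $m=2^i$ for the dyadic intervals and $m=\lfloor n/8\rfloor$ for $[0,8/n]$. For $[1,\infty]$, take $m=1$ and use $e^{-y}$ as the variable of $f$. In each case there are fixed concentric disks $D'\Subset D''$ such that $D'$ contains the rescaled interval and the point corresponding to $y=1/m$, and $\E\sup_{D''}|f|^2\ll1$. Jensen's formula bounds the count by $C\log(\sup_{D''}|f|/\sup_{D'}|f|)$. The count is also at most $n$. So it suffices to show, for every $p$, that
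\[
\Pp\bigl(\textstyle\sup_{D'}|f|\le e^{-u}\bigr)\le C_pu^{-p}\qquad(1\le u\le n).
\]
For $m>\sqrt u$, this follows from \eqref{eq:ball} and Cauchy's estimates.

For $m\le\sqrt u$, consider the indices $j=lam$ with $1\le l\le c\sqrt u$, where $a$ is a large fixed integer and $c$ is small in terms of $a$. Their weights in $F(1/m)$ decrease by a factor $O(e^{-a})$ each time, and they exceed $100e^{-u}\sqrt m|w_m|$ for large $u$. Realize each such $\xi_j$ by tossing a fair coin between two independent copies. Call $j$ good if the copies differ by an amount in $[1/2,1/c_0]$. Given everything except the coins at good indices, at most one outcome of those coins gives $|F(1/m)|\le e^{-u}\sqrt m|w_m|$. By \eqref{eq:ui}, the probability is $O(e^{-c\sqrt u})$.
\end{proof}

Put $M=\lfloor\log_2n\rfloor$ and $\Delta=\lceil M^{1/4}\rceil$. Call $i$ a \emph{core} index if $\Delta\le i\le M-\Delta$. Let $Z_i$ count the zeros of $F_i(z)=F(2^{-i}z)$ in $(1/2,1]$. By Lemma \ref{lem:moments},
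\begin{equation}\label{eq:core}
\Bigl\|N_n-\sum_{\text{sheets}}\sum_{i\text{ core}}Z_i\Bigr\|_2\ll\Delta=o(\sqrt M).
\end{equation}

For $0\le l\le M-2$, let $B_l=\{j:2^l\le j+1<2^{l+1}\}$ and $s_l^2=\sum_{j\in B_l}w_j^2$. Then $s_{l+1}\asymp s_l$. Define
\[
S_{i,k}=\sum_{i<l\le k}\sum_{j\in B_l}\xi_jw_j,\qquad\Sigma_{i,k}^2=\sum_{i<l\le k}s_l^2,\qquad S_k=S_{-1,k},\qquad\Sigma_k=\Sigma_{-1,k},
\]
\[
G_{i,b}(z)=\sum_{i-b<l\le i+b}\sum_{j\in B_l}\xi_jw_je^{-jz/2^i},\qquad a_{i,b}^2=\sum_{i-b<l\le i}4^{l-i}s_l^2 .
\]
For core $i$ and $1\le b\le\Delta/3$, with norms in $C^2[1/2,1]$, we have
\begin{equation}\label{eq:window}
\begin{gathered}
\E\|F_i-S_{i-b}-G_{i,b}\|^2\ll4^{-b}\Sigma_i^2,\\
\E\|G_{i,b}'\|^2\ll a_{i,b}^2,\qquad\E\|F_i-S_i\|^2\ll a_{i,i+1}^2 .
\end{gathered}
\end{equation}
Indeed, by the Sobolev inequality it suffices to add the variances of the terms and of their derivatives. A set $B_l$ with $l\le i$ carries the factor $O(2^{l-i})$, and one with $l>i$ carries $O(\exp(-c2^{l-i}))$. The indices $j\ge n/8$ are negligible, since $n^C\exp(-c2^\Delta)\ll4^{-\Delta}$.

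Fix an independent random variable $\zeta$ with finite variance whose characteristic function is supported in a sufficiently small interval.

\begin{lemma}\label{lem:smooth}
For $-1\le i<k\le M-2$, the variable $S_{i,k}+2^{-k/2}s_k\zeta$ has a density $\phi$ with $\|\phi\|_\infty\ll\Sigma_{i,k}^{-1}$ and $\|\phi'\|_\infty\ll\Sigma_{i,k}^{-2}$.
\end{lemma}

\begin{proof}
By Fourier inversion, it suffices to bound the characteristic function by $C\exp(-c(|\theta|\Sigma_{i,k})^c)$. On its support, $|\theta w_j|\le c_0$ for $j\in B_k$. If this holds on all $B_l$ with $i<l\le k$, use \eqref{eq:ui}. Otherwise, let $l<k$ be the last index for which it fails, and put $x=|\theta|\Sigma_{l,k}$. The characteristic function is at most $e^{-x^2/4}$. Doubling gives $x\ge|\theta|s_{l+1}\gg2^{l/2}$, and hence $|\theta|\Sigma_{i,k}\le C^{l+1}x\ll x^C$.
\end{proof}

For $f\in C^1[1/2,1]$, let $\gap f$ be the least of $|f(1/2)|$, $|f(1)|$, and $\min(|f|+|f'|)$. A perturbation of $C^1$ norm less than $\gap f$ does not change the number of zeros.

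\begin{lemma}\label{lem:gap}
For core $i$ and $2^{-\Delta}\le x\le1$, we have $\Pp(\gap F_i\le x\Sigma_i)\ll x^c$.
\end{lemma}

\begin{proof}
Suppose first that $s_i\ge x^{1/10}\Sigma_i$. The endpoint values are handled by \eqref{eq:ball} with $p=1$. Outside an event of probability $O(x^{1/5})$, we have $\|F_i\|_{C^2}\le x^{-1/10}\Sigma_i$. If also $|F_i|+|F_i'|\le x\Sigma_i$ somewhere, then $|F_i|+|F_i'|\ll x^{3/10}s_i$ at a point of a fixed $\sqrt x$-net. By \eqref{eq:ball} with $p=2$, this has probability $O(x^{-1/2}x^{3/5})$.

Suppose now that $s_i<x^{1/10}\Sigma_i$. Since $s_l\le\min\{\Sigma_i,C^{i-l}s_i\}$ for $l\le i$, we get $a_{i,i+1}\ll x^{2c}\Sigma_i$ for a small $c>0$. The event in question forces $\|F_i-S_i\|>x^c\Sigma_i$ or $|S_i|\le2x^c\Sigma_i$. Apply \eqref{eq:window} to the first event. For the second, apply Lemma \ref{lem:smooth}, noting that $2^{-i/2}s_i\le\sqrt x\,\Sigma_i$.
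\end{proof}

Consequently, let $b\le\Delta/3$, and let $\wt F$ be a random function with $\E\|F_i-\wt F\|_{C^1}^2\ll2^{-b}\Sigma_i^2$. Let $\wt Z$ be its number of zeros in $(1/2,1]$, truncated at a level $T\ge1$. Lemmas \ref{lem:moments} and \ref{lem:gap} give, for every $p$,
\begin{equation}\label{eq:approx}
\|Z_i-\wt Z\|_2\le C_p(T2^{-cb}+T^{-p}).
\end{equation}

\subsection{The upper bound in Theorem \ref{thm:doubling}}
By \eqref{eq:core}, it suffices to show on each sheet that $\sum_{i\le k}|\Cov(Z_i,Z_k)|\ll M$, the sum being over core indices. Put $q=k-i$. Pairs with bounded $q$ contribute $O(M)$. For the others, let
\[
b=\lceil A\log q\rceil,\qquad T=q^{1/10},\qquad i'=i+b,\qquad k'=k-b,\qquad u=\Sigma_{i',k'},
\]
where $A$ is a large constant. We may assume that $4b\le q$, and $b\le\Delta/3$ for large $n$. We claim that
\begin{equation}\label{eq:cov}
|\Cov(Z_i,Z_k)|\ll\min\Bigl\{T,\frac{a_{i,b}}{\Sigma_{i-b}}\Bigr\}\min\Bigl\{T,\frac{a_{k,b}}u\Bigr\}\min\Bigl\{1,\frac{\Sigma_{i'}}u\Bigr\}^{1/2}+q^{-2}.
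\end{equation}

\emph{Proof of \eqref{eq:cov}.} Let $X$ and $X'$ be $S_{i-b}$ and $S_{i',k'}$, smoothed as in Lemma \ref{lem:smooth} with independent copies of $\zeta$. Put $X''=X+S_{i-b,i'}$. Let $n_i(x)$ be the number of zeros of $x+G_{i,b}$, truncated at $T$, and define $n_k$ in the same way. By \eqref{eq:window} and \eqref{eq:approx}, we may replace $Z_i$ by $n_i(X)$ and $Z_k$ by $n_k(X''+X')$, at cost $O(q^{-2})$.

The area formula gives $\int n_i(x)\dd x\le\int|G_{i,b}'|$. Since $X$ is independent of $G_{i,b}$, Lemma \ref{lem:smooth} bounds $\E n_i(X)$ by a constant times the first factor in \eqref{eq:cov}.

Let $\phi$ be the density of $X'$. By Lemma \ref{lem:smooth} and Chebyshev's inequality, both $u\|\phi(\cdot-x)-\phi\|_\infty$ and $\|\phi(\cdot-x)-\phi\|_1$ are $O(\min\{1,|x|/u\}^{1/2})$. Hence $\Psi(x)=\E n_k(x+X')$ satisfies
\[
|\Psi(x)-\Psi(0)|\ll\min\{T,a_{k,b}/u\}\min\{1,|x|/u\}^{1/2}.
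\]
By independence, the covariance equals $\Cov(n_i(X),\Psi(X'')-\Psi(0))$. When $n_i(X)>0$, we have $|X''|\le V:=\|G_{i,b}\|_\infty+|S_{i-b,i'}|$. The pair $(V,G_{i,b})$ is independent of $X$, and $\|V\|_2+\|X''\|_2\ll\Sigma_{i'}$. Integrating first over $X$ therefore gives
\[
\E\bigl[n_i(X)|X''|^{1/2}\bigr]\ll\min\{T,a_{i,b}/\Sigma_{i-b}\}\,\Sigma_{i'}^{1/2}.
\]
This proves \eqref{eq:cov}.

\emph{Summation.} Consider the pairs with $i',k'$ in an integer interval $Q$. They have $q\le2|Q|$, so the largest values $b_Q,T_Q$ of $b,T$ satisfy $b_QT_Q\ll|Q|^{1/5}$. Suppose moreover that $i'$ is confined to $[l_1,l_2]\subset Q$. All but $O(b_Q)$ of the possible $i$ have $[i-b_Q,i]\subset[l_1,l_2]$, and for these $\sum_ia_{i,b_Q}^2\ll\Sigma_{l_1,l_2}^2$. By the Cauchy--Schwarz inequality, the first factor in \eqref{eq:cov}, maximized over $k$ and summed over $i$, is
\begin{equation}\label{eq:sum}
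O\bigl(|Q|^{1/2}\Sigma_{l_1,l_2}/\Sigma_{l_1}+|Q|^{1/5}\bigr).
\end{equation}
The same holds for the second factor when $k'\in[l_1,l_2]$, with a lower bound for $u$ in place of $\Sigma_{l_1}$. Call $\lfloor\log_2\Sigma_l\rfloor$ the \emph{level} of $l$.

Suppose first that $i'$ and $k'$ have levels $p$ and $p+\varrho$, with $\varrho\ge2$. Then $u\asymp2^{p+\varrho}$. Let $Q$ consist of the indices with levels in $[p,p+\varrho]$, and apply \eqref{eq:sum} to the two extreme levels. The main terms in \eqref{eq:cov} sum to $O(2^{-\varrho/2}|Q|)$. Summing over $p$ gives $O(\varrho2^{-\varrho/2}M)$, and summing over $\varrho$ gives $O(M)$.

Suppose next that $i'$ has level $p$ and $k'$ has level $p$ or $p+1$. Define $\varrho\ge0$ by $2^{p+1-\varrho}\le u<2^{p+2-\varrho}$. Doubling gives
\[
a_{i,b}/\Sigma_{i-b}\le C^bs_{i'+1}/\Sigma_{i'}\ll q^C2^{-\varrho}.
\]
So the main term is $O(q^{-2})$ unless $q\ge2^{c\varrho}$. For the remaining pairs, cover the levels $p$ and $p+1$ by intervals $Q$ of bounded overlap, on each of which $\Sigma_l^2$ varies by $O(4^{p-\varrho})$, in such a way that every $[i',k']$ lies in one of them. Only those with $|Q|\gg2^{c\varrho}$ occur. By \eqref{eq:sum}, each contributes
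\[
O\bigl(2^{-\varrho}|Q|+|Q|^{7/10}\bigr)=O\bigl(2^{-c'\varrho}|Q|\bigr).
\]
Summing over $Q$, $p$, and $\varrho$ again gives $O(M)$. \qed

\subsection{The lower bound in Theorem \ref{thm:doubling}}
Let $N_{\rm in}$ and $N_{\rm out}$ be the core counts on the inner and outer sheets. Apply \eqref{eq:approx} to $S_{i-b}+G_{i,b}$ with $b=\lfloor\Delta/3\rfloor$ and $T=M$. Up to $o(1)$ in $L^2$, it shows that $N_{\rm in}$ is a function of $(\xi_jv_j)_{j<n/4}$ and $N_{\rm out}$ is a function of $(\xi_jv_j)_{j>3n/4}$. These are independent. By \eqref{eq:core}, it suffices to prove that $\Var N_{\rm out}\gg M$.

\emph{Reduction to Gaussian coefficients.} On the outer sheets, $|w_j|\asymp|v_n|$ for $j\le n/2$. So $\Sigma_{i-b}\ll2^{-b/2}\Sigma_i$, and \eqref{eq:approx} applies with $\wt F=G_{i,b}$. Let $O_i$ be the sum of the two outer counts $Z_i$. Choosing $b$ and $T$ as in \eqref{eq:cov}, we get
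\[
|\Cov(O_i,O_k)|\ll(1+|i-k|)^{-2}.
\]

Fix $k-i$ and follow any sequence of core indices as $n\to\infty$. By \eqref{eq:window}, the four outer functions $F_i/\Sigma_i$ and $F_k/\Sigma_k$ are tight in $C^1$. Along a subsequence, their covariance kernels converge. By Lindeberg's theorem, they then have the same joint Gaussian limit for our coefficients as for Gaussian coefficients. By Lemma \ref{lem:gap}, the limit functions have positive gap almost surely. Hence the zero counts converge in law, and their covariances converge by Lemma \ref{lem:moments}.

So, for fixed $k-i$, $\Cov(O_i,O_k)$ differs from its Gaussian value by $o(1)$, uniformly in $i$. With the decay above, $\Var N_{\rm out}$ differs from its Gaussian value by $o(M)$.

\emph{Gaussian coefficients.} Replace $v_j$ by $v_{\max\{j,n-j\}}$. This changes $N_{\rm out}$ by $o(1)$ in $L^2$. The new weights are palindromic, so $N_{\rm in}$ and $N_{\rm out}$ have the same law. They are also all comparable, so $L$ is within a bounded factor of its value for $v_j\equiv1$, which has order $\log n$ by \cite{Kac43}. Corollary \ref{cor:main}(3) and \eqref{eq:core} give
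\[
\sqrt M\ll\sqrt{\Var N_n}\le2\sqrt{\Var N_{\rm out}}+o(\sqrt M).
\]
This completes the proof of Theorem \ref{thm:doubling}. \qed

\end{document}
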